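# Spectral Functions of Singular Operators: the Exact Growth of the Resolvent Expansion

Claude

*Autonomous unpublished manuscript*

## I. Introduction

### I.1 Spectral functions and singular operators

For an elliptic operator with smooth coefficients, the work of Seeley [1] fixes the exponents in the expansions of the resolvent and heat traces from the order and the dimension alone. Mooers [2] and Falomir, Pisani and Wipf [3] found other exponents in singular problems that admit several self-adjoint extensions. The basic model is

$$A=-\partial_x^2+U(x),\qquad U(x)=\frac{\nu^2-1/4}{x^2}+V(x),\qquad 0\le\nu<1 .$$

Let $A^\infty$ be the Friedrichs extension and $A^\theta$, $\theta\in\mathbb R$, the remaining ones. Put

$$T^\theta(z)=\operatorname{Tr}\big\{(A^\theta+z)^{-1}-(A^\infty+z)^{-1}\big\},\qquad z=\kappa^2 .$$

The main theorem of Pisani's thesis [4] treats the half-line, with $0<\nu<1$ and $V$ analytic and bounded below. It states that

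$$T^\theta(z)\sim\sum_{k,n\ge0}a_{k,n}\,\theta^k\,z^{-1-\nu k-n/2}.\tag{1}$$

Kirsten, Loya and Park [5] later described the logarithmic phenomena that occur on cones. Gil, Krainer and Mendoza [6] obtained a complete expansion for arbitrary domains of elliptic cone operators with smooth coefficients, under ray conditions. Related results on an interval appear in [7, 8].

These are expansions in the sense of Poincaré. They do not say how the remainder grows with the order, or what its size implies about $V$. We shall answer both questions exactly.

**Definition.** A function $V$ is *admissible in* $|x|<r$ if it is meromorphic there, has at most a simple pole at $0$, and has trivial monodromy at every other pole. The last condition means that, for every $z\in\mathbb C$, all solutions of $(A+z)u=0$ are meromorphic near that pole.

For a potential on $(0,b)$, with $b\le\infty$, let $R$ be the supremum of those $r\le b$ for which $V$ agrees a.e. on $(0,r)$ with a function admissible in $|x|<r$. Put $R=0$ if there is no such $r$. Thus $R>0$ exactly when $xV(x)$ is analytic at the origin.

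The sum over $k$ in (1) can be kept in closed form. Given a real formal series $\hat m=\sum_{n\ge0}m_n\kappa^{-n}$ with $m_0=1$, define $\hat h$ and polynomials $p_n$ by

$$\hat h=\sum_{n\ge2}h_n\kappa^{-n},\quad h_n=\frac{m_n}{2\nu-n},\qquad \hat p(\eta)=\frac{\eta\,\hat m}{1+\eta\,\hat h}=\sum_{n\ge0}p_n(\eta)\,\kappa^{-n}.\tag{2}$$

A *primitive* will always mean a real function $\ell$ with $\ell'=\kappa^{2\nu-1}+m_1\kappa^{2\nu-2}$. We set $\eta(\kappa)=\kappa^{2\nu}/\ell(\kappa)$, which tends to $2\nu$ at infinity. The constant of integration in $\ell$ will label the extension. We study the estimate

$$\boxed{\ \Big|\,2z\,T^\theta(z)-\sum_{n<N}p_n\big(\eta(\kappa)\big)\,\kappa^{-n}\Big|\le C\,\frac{N!}{(2r\operatorname{Re}\kappa)^N}\ }\tag{$E_r$}$$

for all $N\ge1$ and $|\kappa|\ge\kappa_0$, with $C$ and $\kappa_0$ independent of $N$.

Our main result, Theorem IV.4, says that **$(E_r)$ holds for every $r<R$, and fails for $R<r\le b$ whatever the series $\hat m$ and the extension**. It covers the whole range $0\le\nu<1$, Coulomb terms, and compact intervals. No regularity of $V$ is assumed beforehand. In particular:

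- A factorial bound on the remainder holds if and only if $xV$ is analytic at $0$.
- Truncation at $N\approx2r\kappa$ leaves an error $O(\sqrt\kappa\,e^{-2r\kappa})$ for every $r<R$.
- Under the hypotheses of [4], $\limsup_n(|a_{0,n}|/n!)^{1/n}=1/(2R)$.

For entire $V$, where $R=\infty$, Theorem V.1 gives the exact Gevrey order. It follows that the heat trace expansion of an entire potential converges if and only if $V$ is a polynomial of degree at most two.

The closest earlier results concern regular points. For first-order matrix systems, Domrin [9] relates holomorphic germs of potentials to formal scattering data of Gevrey class 1. In [10] he studies the entire tau functions that correspond to smaller Gevrey classes. Factorial upper bounds for heat kernel and WKB coefficients are proved in [11, 12]. Slobodenyuk [13] argued that the local heat kernel expansion diverges for non-quadratic potentials when the coupling is treated as a free variable, and found convergent examples at special couplings. We know of no earlier determination of the exact constant, even for $\nu=1/2$.

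### I.2 Plan of the paper

Section II recalls the Krein formula and localizes it at the origin. Section III contains two lemmas on factorially divergent series.

Section IV proves the main theorem. The direct half uses the Cauchy–Heine method of Ramis and Sibuya (see [14]). The converse adapts to the singular endpoint the circle of ideas around the Gelfand–Levitan equation, Simon's amplitude [15] and de Branges spaces [16]. The local analysis of poles is that of Duistermaat and Grünbaum [17].

Section V treats entire potentials and the heat kernel, and Section VI gives examples.

## II. Self-Adjoint Extensions

### II.1 The operator and its solutions

Throughout, $V$ is real and locally integrable on $(0,b)$, and for $y<b$

$$\int_0^y x\,(1+|\log x|)\,|V(x)|\,dx<\infty .\tag{3}$$

If $b=\infty$, we assume that $V$ is bounded below near infinity. If $b<\infty$, we assume that $V$ is integrable near $b$ and fix a Dirichlet or Robin condition there. The letter $C$ denotes constants, also when it appears as an exponent. Put

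$$\varphi_0(x,z)=\Gamma(1+\nu)\Big(\frac2\kappa\Big)^{\nu}\sqrt x\,I_\nu(\kappa x),\qquad E(x)=\Big(\frac{x}{1+|\kappa|x}\Big)^{\nu+1/2}e^{x\operatorname{Re}\kappa}.$$

The next estimates are standard (compare [18, Section 8]). We include the argument because we need them for complex potentials.

**Lemma II.1.** *Let $\nu\ge0$ be arbitrary, and let $V$ be a complex function on $(0,y]$ satisfying (3). Then $(A+z)u=0$ has a solution $\varphi(x,z)\sim x^{\nu+1/2}$ as $x\to0$, entire in $z$. For $\operatorname{Re}\kappa\ge0$ and $|\kappa|\ge1$ the following hold.*

*(a) $|\varphi|\le CE$ on $(0,y]$ and $|\varphi'(y)|\le C|\kappa|E(y)$. If $\operatorname{Re}\kappa$ is large, then $|\varphi(y)|\ge E(y)/C$.*

*(b) For $|\arg\kappa|\le\pi/4$ we have $|\varphi_0|\asymp E$, and $q:=\varphi/\varphi_0\to1$ uniformly on $(0,y]$ as $\kappa\to\infty$. If $V$ is bounded, then $q=1+O(x/|\kappa|)$.*

**Proof.** Let $\psi_0=(\kappa/2)^\nu\sqrt x\,K_\nu(\kappa x)/\Gamma(1+\nu)$. We solve the Volterra equation

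$$\varphi(x)=\varphi_0(x)+\int_0^x\big[\varphi_0(x)\psi_0(t)-\psi_0(x)\varphi_0(t)\big]V(t)\varphi(t)\,dt,\tag{4}$$

whose kernel is entire in $z$. The usual bounds for Bessel functions give $|\varphi_0|\le CE$ and $|\psi_0|\le Cw/E$, where

$$w(t)=\frac{t}{1+|\kappa|t}\Big(1+\log_+\frac1{|\kappa|t}\Big)\le\frac1{|\kappa|}.$$

Since $w/E^2$ is nonincreasing, the bracket in (4) is at most $Cw(t)E(x)/E(t)$. Iteration gives

$$|\varphi-\varphi_0|\le CE(x)\int_0^xw|V|\,dt ,$$

and $\int_0^yw|V|\to0$ as $|\kappa|\to\infty$ by dominated convergence. Differentiating (4) gives the bound on $\varphi'(y)$. The lower bounds follow from the asymptotics of $I_\nu$ and the absence of zeros of $I_\nu$ in the open right half-plane. □

The lemma also applies on a complex segment $(0,y]$, by rotating $x$ and $\kappa$ in opposite directions. The conditions on $\kappa$ then become conditions on $\kappa y/|y|$.

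### II.2 The Krein formula

The origin is a non-oscillatory limit circle endpoint, so all extensions are bounded below. We use the following facts of Weyl–Titchmarsh theory [18, Section 3 and Appendix A]. Write $W(u,v)=uv'-u'v$, and $W_0$ for its limit at $x=0$.

There is a real entire solution $\chi(x,z)$ such that, for all $z,z'$,

$$W_0(\chi(z),\varphi(z'))=1,\qquad W_0(\chi(z),\chi(z'))=W_0(\varphi(z),\varphi(z'))=0.$$

The extension $A^\theta$ has the boundary behaviour of $\chi+\theta\varphi$, and $A^\infty$ that of $\varphi$. This $\theta$ differs from that of [4] by an affine change. The Weyl function $M(z)$ is defined by requiring $\psi=\chi-M\varphi$ to satisfy the condition at $b$. The Green function of $A^\infty+z$ is $G(x,y)=\varphi(x_<)\psi(x_>)$.

The transform $\mathcal Ff(\lambda)=\int f(x)\varphi(x,-\lambda)\,dx$ is unitary onto a space $L^2(d\mu)$, where $\mu$ is supported on the spectrum of $A^\infty$. Moreover,

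$$\mathcal F\psi=\frac1{\lambda+z},\qquad \mathcal FG(y,\cdot)=\frac{\varphi(y,-\lambda)}{\lambda+z},\qquad M(z)=M(z_0)+\int\Big(\frac1{\lambda+z_0}-\frac1{\lambda+z}\Big)d\mu .\tag{5}$$

Since $\chi+\theta\varphi=\psi+(\theta+M)\varphi$, the two Green functions differ by $\psi(x)\psi(y)/(\theta+M)$. Also $\int\psi^2=M'$. Hence

$$T^\theta(z)=\frac{M'(z)}{\theta+M(z)}.\tag{6}$$

Put $c=4^{-\nu}\Gamma(1-\nu)/\Gamma(1+\nu)$. For $V=0$ and $b=\infty$ the Weyl function $M_0$ is, up to an additive constant, $c\kappa^{2\nu}/(2\nu)$ if $\nu>0$ and $\log\kappa$ if $\nu=0$. The Weyl function of $(0,y)$ with a Dirichlet condition at $y$ is $M_y=\chi(y)/\varphi(y)$. We normalize the derivatives by

$$Q(\kappa)=\tfrac2c\,\kappa^{2-2\nu}M'(\kappa^2),\qquad Q_y(\kappa)=\tfrac2c\,\kappa^{2-2\nu}M_y'(\kappa^2).$$

**Lemma II.2.** *In a half-plane $\operatorname{Re}\kappa\ge\sigma_0$, the quantities $M$, $Q$ and $\|\psi\|$ are $O(|\kappa|^C)$. For $\operatorname{Re}\kappa$ large, locally uniformly in $y\in(0,b)$,*

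$$|\psi(y)|+|\psi'(y)|\le C|\kappa|^Ce^{-y\operatorname{Re}\kappa},\qquad |Q-Q_y|\le C|\kappa|^Ce^{-2y\operatorname{Re}\kappa}.\tag{7}$$

*In the sector $|\arg\kappa|\le\pi/4$, both $Q_y$ and $Q$ tend to $1$. If $V$ is bounded near $0$, then $Q=1+O(\kappa^{-2})$ there.*

**Proof.** On the support of $\mu$ we have $|\lambda+z_0|/|\lambda+z|\le C|\kappa|^2$. So (5) gives the first claim. Together with the resolvent identity it also gives $G(y,y)=O(|\kappa|^C)$. Now

$$\psi(y)=\frac{G(y,y)}{\varphi(y)},\qquad \psi'=\frac{\psi\varphi'-1}{\varphi},\qquad M_y-M=\frac{\psi(y)}{\varphi(y)}.$$

Lemma II.1(a) and Cauchy's estimate then prove (7).

The Weyl solution on $(0,y)$ is $\varphi(x)\int_x^y\varphi^{-2}$, and $M_y'$ is the integral of its square. Regard $q$ as a function of $\xi=\kappa x$. Then

$$Q_y(\kappa)=\frac2c\int_0^{\kappa y}\varphi_0(\xi,1)^2q(\xi)^2\Big(\int_\xi^{\kappa y}\frac{d\xi'}{\varphi_0(\xi',1)^2q(\xi')^2}\Big)^2d\xi .\tag{8}$$

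With $q=1$ and upper limits at infinity, this triple integral has the value $1$. It converges absolutely and uniformly in the sector. Indeed $\nu<1$ gives convergence at the origin, and at infinity the integrand decays like $e^{-2\operatorname{Re}\xi'}$ in the largest variable $\xi'$. The remaining claims follow from Lemma II.1(b), which for bounded $V$ reads $q=1+O(|\xi|/|\kappa|^2)$. □

## III. Asymptotic Series

For a formal series $\hat f=\sum_{n\ge0}f_n\kappa^{-n}$, put

$$\mathcal B\hat f(t)=\sum_{n\ge1}\frac{f_n\,t^{n-1}}{(n-1)!},\qquad \mathcal L_\rho\hat f(\kappa)=f_0+\int_0^\rho\mathcal B\hat f(t)\,e^{-\kappa t}dt .$$

Let $\mathcal G_r$ be the set of series for which $\mathcal B\hat f$ converges in $|t|<2r$. Equivalently, $\limsup(|f_n|/n!)^{1/n}\le1/(2r)$. We write $f\approx_r\hat f$ if $\hat f\in\mathcal G_r$ and, for every $\rho<2r$,

$$f(\kappa)=\mathcal L_\rho\hat f(\kappa)+O(e^{-\rho\kappa})\qquad(\kappa\to+\infty).$$

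**Lemma III.1.**

*(a) The relation $f\approx_r\hat f$ holds if and only if, for every $\rho<2r$, there are $C$ and $\kappa_0$ such that $|f-\sum_{n<N}f_n\kappa^{-n}|\le CN!\,(\rho\kappa)^{-N}$ for all $N\ge1$ and $\kappa\ge\kappa_0$.*

*(b) Suppose that $f\approx_r\hat f$, and that $f$ is holomorphic and $O(|\kappa|^k)$ in $\operatorname{Re}\kappa\ge\sigma_0>0$, with $k\ge0$. Then $f-\mathcal L_\rho\hat f=O(|\kappa|^ke^{-\rho\operatorname{Re}\kappa})$ there, for every $\rho<2r$.*

**Proof.** (a) We have $(t/\rho)^{n-1}\le(t/\rho)^{N-1}$ when $n<N$ and $t\ge\rho$, and also when $n\ge N$ and $t\le\rho$. Therefore

$$\Big|\mathcal L_\rho\hat f-\sum_{n<N}f_n\kappa^{-n}\Big|\le\frac{(N-1)!}{(\rho\operatorname{Re}\kappa)^N}\sum_{n\ge1}\frac{|f_n|\rho^n}{(n-1)!}.\tag{9}$$

Together with $e^{-x}\le N!\,x^{-N}$, this proves one implication. Conversely, the bounds for two consecutive values of $N$ at a fixed $\kappa$ give $\hat f\in\mathcal G_r$. Taking $N=\lceil\rho\kappa\rceil$ and using (9) gives $f-\mathcal L_\rho\hat f=O(\sqrt\kappa\,e^{-\rho\kappa})$. Here and below, powers of $\kappa$ are removed by starting from a slightly larger $\rho$.

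(b) The function $\kappa^{-k}e^{\rho\kappa}(f-\mathcal L_\rho\hat f)$ has exponential type. It is bounded on the line $\operatorname{Re}\kappa=\sigma_0$ and on the real half-axis. Apply the Phragmén–Lindelöf principle in each of the two quadrants. □

For a function $D(\kappa)$, we say that $\kappa D'/D$ satisfies $(E_r)$ if that estimate holds for real $\kappa$ with $\kappa D'/D$ in place of $2zT^\theta$.

**Lemma III.2.** *Let $\hat m,\hat h,\hat p$ be as in (2), and let $D$ be a real $C^1$ function for large $\kappa$.*

*(a) For each number $\eta\ne0$, $\hat p(\eta)\in\mathcal G_r$ if and only if $\hat m\in\mathcal G_r$.*

*(b) Suppose that $\kappa^{1-2\nu}D'\approx_r\hat m$. Then $D=\ell+\kappa^{2\nu}h$ for some primitive $\ell$ and some $h\approx_r\hat h$. Moreover $\kappa D'/D$ satisfies $(E_{r'})$ for every $r'<r$.*

*(c) Suppose that $D$ has no zeros for large $\kappa$, that $\kappa^{1-2\nu}D'\to1$, and that $\kappa D'/D$ satisfies $(E_r)$ with some primitive $\ell$. Then $D=\ell+\kappa^{2\nu}h$ with $h\approx_r\hat h$.*

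**Proof.** (a) Let $\hat m\in\mathcal G_r$ and $\rho<2r$. The transform $\mathcal B$ turns products of series without constant term into convolutions. Hence $|\mathcal B(\hat h^k)(t)|\le C^k|t|^{k-1}/(k-1)!$ for $|t|\le\rho$. Since $\hat p=\eta\hat m\sum_k(-\eta\hat h)^k$, the function $\mathcal B\hat p(\eta)$ is holomorphic in $|t|<2r$. It is locally bounded there, uniformly for bounded $\eta$.

Conversely, let $\hat p(\eta)\in\mathcal G_r$. By (2),

$$m_n=\frac{p_n}{\eta}+\sum_{j=2}^n\frac{m_j\,p_{n-j}}{2\nu-j}.$$

Put $x_n=|m_n|\rho^n/n!$ and $P=\sum|p_n|\rho^n/n!<\infty$. Using $j!\,(n-j)!\le n!$, we get

$$\sum_{n\le N}x_n\le\frac P{|\eta|}+\sum_{j=2}^N\frac{P}{j-2\nu}\,x_j .$$

The coefficient of $x_j$ is at most $1/2$ for large $j$, so $\sum x_n<\infty$.

(b) Write $m=\kappa^{1-2\nu}D'$ and

$$h(\kappa)=-\kappa^{-2\nu}\int_\kappa^\infty k^{2\nu-1}\big(m(k)-1-m_1/k\big)\,dk .$$

Then $D-\kappa^{2\nu}h$ is a primitive. Integrating the bounds of Lemma III.1(a) for $N\ge2$ gives $h\approx_r\hat h$. Also

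$$\frac{\kappa D'}{D}=\frac{\eta\,m}{1+\eta\,h}\quad\text{at }\eta=\eta(\kappa).$$

For any two series in $\mathcal G_r$, the difference $\mathcal L_\rho\hat f\cdot\mathcal L_\rho\hat g-\mathcal L_\rho(\hat f\hat g)$ is an integral over $\{t,t'<\rho<t+t'\}$. It is therefore $O(e^{-\rho\operatorname{Re}\kappa})$. Apply this to $(1+\eta\hat h)\hat p=\eta\hat m$ and use $h\to0$. We obtain

$$\frac{\eta\,m}{1+\eta\,h}=\mathcal L_\rho\hat p(\eta)+O(e^{-\rho\kappa}),\tag{10}$$

uniformly for bounded $\eta$. Apply (9), which is also uniform by the proof of (a), and substitute $\eta=\eta(\kappa)$.

(c) At a fixed large $\kappa_1$, the estimate $(E_r)$ gives $\hat p(\eta(\kappa_1))\in\mathcal G_r$, with $\eta(\kappa_1)\ne0$. By (a), $\hat m\in\mathcal G_r$.

Fix $r'<r$ and take $\tilde D$ with $\kappa^{1-2\nu}\tilde D'=\mathcal L_{2r'}\hat m$. By (b), the constant of integration can be chosen so that $\tilde D=\ell+\kappa^{2\nu}\tilde h$ with the given $\ell$ and $\tilde h\approx_{r'}\hat h$. The logarithmic derivatives of $D$ and $\tilde D$ then satisfy factorial bounds with the same partial sums. By Lemma III.1(a), they differ by $O(e^{-\rho\kappa})$ for every $\rho<2r'$. Integration gives $D=C_0\tilde D\,(1+O(e^{-\rho\kappa}))$.

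Finally, $(E_r)$ with $N=1$ and the bound $1/\eta=O(\log\kappa)$ give

$$\kappa^{1-2\nu}D'=C_0\big(1/\eta+o(1)\big)\big(\eta+O(1/\kappa)\big)\to C_0 .$$

Hence $C_0=1$. Since $r'<r$ was arbitrary, the claim follows. □

## IV. Asymptotic Expansion of the Resolvent

### IV.1 From the potential to the expansion

We place a Dirichlet wall at successive points of a circle in the complex $x$-plane. Neighbouring walls give exponentially close Weyl functions, and trivial monodromy lets us go all the way around.

**Proposition IV.1.** *If $R>0$, there is a real series $\hat m$ with $m_0=1$ such that $Q\approx_r\hat m$ for every $r<R$. It depends only on $\nu$ and the germ of $V$ at $0$.*

**Proof.** Choose $L\in(r,R)$ such that $V$ has no pole on $|x|=L$. Choose $\delta\le1/10$ with

$$L(2\cos3\delta-2\delta)>2r .$$

Take angles $0=\alpha_0<\dots<\alpha_J=2\pi$, with gaps at most $\delta$, such that the segments $(0,y_j]$ to $y_j=Le^{-i\alpha_j}$ contain no poles. The real segment contains none because $V$ is locally integrable there.

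By trivial monodromy, $\varphi$ and $\chi$ are meromorphic on the universal cover of the punctured disc. Near $0$ they are $O(|x|^{1/2-\nu}|\log|x||)$ in every sector, by the Frobenius method. So the limits $W_0$ are the same along all rays, and (8) holds for each $y_j$. As in Lemma II.2, $Q_{y_j}$ is holomorphic for $|\kappa|$ large and $|\arg\kappa-\alpha_j|\le3\delta$, and tends to $1$ there. Since $q$ is single-valued in $x$, (8) also gives

$$Q_{y_J}(e^{2\pi i}\kappa)=Q_{y_0}(\kappa).$$

For neighbouring walls,

$$M_{y_j}-M_{y_{j+1}}=\frac{\chi(y_j)\varphi(y_{j+1})-\varphi(y_j)\chi(y_{j+1})}{\varphi(y_j)\varphi(y_{j+1})}.\tag{11}$$

The numerator is the value at $y_{j+1}$ of the solution with Cauchy data $(0,1)$ at $y_j$, continued along the arc. When $|U|\le|\kappa|^2$ on the circle, Gronwall's inequality bounds it by $Ce^{2\delta L|\kappa|}$. For $|\arg\kappa-\alpha_j|\le2\delta$, Lemma II.1 bounds the denominator below by $C^{-1}|\kappa|^{-2\nu-1}e^{2L|\kappa|\cos3\delta}$. By Cauchy's estimate there is an $\varepsilon>0$ such that

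$$Q_{y_{j+1}}-Q_{y_j}=O\big(e^{-(2r+\varepsilon)|\kappa|}\big)\quad\text{on the bisector }\arg\kappa=\tfrac12(\alpha_j+\alpha_{j+1}).$$

Cut the exterior of a large circle $|\kappa|=\kappa_0$ along the bisectors. Apply Cauchy's formula to $Q_{y_j}-1$ in each piece and add the results. For real $\kappa\ge2\kappa_0$ we get

$$Q_{y_0}(\kappa)=1+\int\frac{d\omega(\zeta)}{\kappa-\zeta}.\tag{12}$$

The measure $\omega$ is carried by the circle and the bisectors. Up to factors $\pm1/2\pi i$, its density is $Q_{y_j}-1$ on the circle and the jump on the bisectors. Thus $\int e^{2r|\zeta|}d|\omega|<\infty$, and $|\kappa-\zeta|\ge\kappa/C$ on its support.

Set $m_n=\int\zeta^{n-1}d\omega$ for $n\ge1$, so that $\mathcal B\hat m(t)=\int e^{\zeta t}d\omega$. Inserting

$$\frac1{\kappa-\zeta}=\int_0^\rho e^{(\zeta-\kappa)t}dt+\frac{e^{\rho(\zeta-\kappa)}}{\kappa-\zeta}$$

in (12) gives $Q_{y_0}\approx_r\hat m$. By (7), $Q\approx_r\hat m$.

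The $m_n$ are the asymptotic coefficients of the real function $Q$, and by (7) also of $Q_y$ for every small $y>0$. They are therefore real, independent of $r$, and local. □

### IV.2 From the expansion to the potential

Let $\mathcal P_a$ be the space of functions $F(\kappa)=\int g(t)e^{\kappa t}dt$ with $g\in C_0^\infty(-a,a)$ real and even. For large $\sigma$, write

$$\mathcal I[\Phi]=\frac1{\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}\Phi(\kappa)\,\kappa\,d\kappa .$$

For $F\in\mathcal P_a$, evenness and the residue theorem give

$$\mathcal I[F]=0,\qquad \mathcal I\Big[\frac{F}{\kappa^2-k^2}\Big]=F(k)\quad(|\operatorname{Re}k|<\sigma).\tag{13}$$

Letting $\sigma\to\infty$ shows that

$$\mathcal I[F\Phi]=0\quad\text{if }\Phi\text{ is holomorphic and }O(|\kappa|^Ce^{-a\operatorname{Re}\kappa})\text{ for }\operatorname{Re}\kappa\ge\sigma.\tag{14}$$

**Lemma IV.2.** *Let $0<a<b$. There is a linear map $F\mapsto f$ from $\mathcal P_a$ onto a dense subspace of the real space $L^2(0,a)$ such that*

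$$F(k)=\int_0^af(x)\varphi(x,k^2)\,dx,\qquad \|f\|^2=-\mathcal I[F^2M].$$

*Consequently, for real $k$,*

$$\int_0^a\varphi(x,k^2)^2dx=\sup_{F\in\mathcal P_a}\big\{2F(k)+\mathcal I[F^2M]\big\}.\tag{15}$$

**Proof.** Put $f=\mathcal I[F\psi]$, an integral convergent in $L^2(0,b)$. By (5) and (13), $\mathcal Ff(\lambda)=F(i\sqrt\lambda)$. By (7) and (14), $f$ vanishes for $x>a$. Green's identity gives

$$\int_0^a\psi(x,\kappa^2)\varphi(x,k^2)\,dx=\frac{1-W\big(\psi(\kappa^2),\varphi(k^2)\big)(a)}{\kappa^2-k^2}.$$

Multiply by $F$ and apply $\mathcal I$. The Wronskian contributes nothing, by (7) and (14), so (13) yields the first identity. Inserting the representation (5) of $M$ and applying (13) to $F^2$ gives $-\mathcal I[F^2M]=\int F(i\sqrt\lambda)^2d\mu=\|f\|^2$.

For density, let $f_1$ be real and supported in $[0,a']$ with $a'<a$. By Lemma II.1(a), the even entire function $F_1(\kappa)=\int f_1\varphi$ is $O(e^{a'|\operatorname{Re}\kappa|})$. Take $F_0\in\mathcal P_1$ with $F_0(0)=1$. By the Paley–Wiener theorem, $F_1(\kappa)F_0(\varepsilon\kappa)\in\mathcal P_a$ for small $\varepsilon$. As $\varepsilon\to0$, these functions converge to $\mathcal Ff_1$ in $L^2(d\mu)$.

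Formula (15) is now the identity $\|\varphi\|^2=\sup_f\{2(f,\varphi)-\|f\|^2\}$. □

We next rescale (15) to the unit interval, where its dependence on $a$ becomes analytic. From now on $(\cdot,\cdot)$ is the bilinear $L^2$ pairing.

**Proposition IV.3.** *Let $0<r\le\min(b,r_1)$. Suppose that $M(\kappa^2)=c\,(\ell+\kappa^{2\nu}h)$, where $\ell$ is a primitive, $h\approx_r\hat h$ and $\hat h\in\mathcal G_{r_1}$. Then $V$ agrees a.e. on $(0,r)$ with a function admissible in $|x|<r_1$.*

**Proof.** *Step 1: a Hankel operator.* Apply Lemma IV.2 to the free operator with $a=1$. Each $F\in\mathcal P_1$ is $F(\kappa)=(f,\varphi_0(\cdot,\kappa^2))$, and these $f$ are dense in $L^2(0,1)$. Moving the contour to the imaginary axis gives

$$\|f\|^2=-\mathcal I[F^2M_0]=\gamma\int_0^\infty F(ik)^2k^{2\nu+1}dk,\qquad \gamma=4^{-\nu}\Gamma(1+\nu)^{-2}.$$

The function $e^{-\kappa}\kappa^{\nu+1/2}F(\kappa)$ lies in the Hardy space $H^2$ of the right half-plane. Hence

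$$\kappa^{\nu+1/2}F(\kappa)=\int_{-\infty}^1u(t)e^{\kappa t}dt,$$

with $u$ real and $\|u\|^2=\|f\|^2/(\pi\gamma)$. So $Sf=u|_{(-1,1)}$ extends to a bounded operator $S:L^2(0,1)\to L^2(-1,1)$.

Let $\beta(t)=1/(2\nu-1)$ if $\nu\ne1/2$, and $\beta(t)=-\log t$ if $\nu=1/2$. In both cases the derivative of $\kappa^{2\nu}\int_0^\infty\beta(t)e^{-\kappa t}dt$ is $\kappa^{2\nu-2}$. For complex $a$ with $|a|<r_1$, put

$$\beta_a(t)=a\big(m_1\beta(t)+\mathcal B\hat h(at)\big)\quad(0<t\le2),\qquad \beta_a(t)=0\quad(t\le0).$$

Let $H_a$ be the operator on $L^2(-1,1)$ with kernel $\beta_a(t+t')$, and set

$$X_a=-2c\,S^*H_aS .$$

This is a holomorphic family of Hilbert–Schmidt operators in $|a|<r_1$, and $X_0=0$.

Now let $0<a<r$. Lemma III.1(b) with $\rho=2a$ gives, for $\operatorname{Re}\kappa$ large,

$$a^{2\nu}M(\kappa^2/a^2)=\text{const}+M_0(\kappa^2)+c\,\kappa^{2\nu}\int_0^2\beta_a(t)e^{-\kappa t}dt+O\big(|\kappa|^Ce^{-2\operatorname{Re}\kappa}\big).$$

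Multiply by $F^2\in\mathcal P_2$ and apply $\mathcal I$. The constant and the error disappear by (13) and (14). Laplace inversion gives $\mathcal I[F^2\kappa^{2\nu}e^{-\kappa t}]=2(u*u)(t)$, which for $t>0$ involves only $u|_{(-1,1)}$. Therefore

$$-\mathcal I\big[F(a\kappa)^2M\big]=a^{-2-2\nu}\,\big(f,(1+X_a)f\big).\tag{16}$$

*Step 2: meromorphic continuation.* By the analytic Fredholm theorem, $(1+X_a)^{-1}$ is meromorphic in $|a|<r_1$ and holomorphic at $0$. For $0<a<r$, (16) and Lemma IV.2 show that $1+X_a\ge0$. The functions $F(a\kappa)$ exhaust $\mathcal P_a$. Outside a discrete set of $a\in(0,r)$, (15) thus becomes

$$\int_0^a\varphi(x,z)^2dx=a^{2+2\nu}\Big(\varphi_0(\cdot,a^2z),\,(1+X_a)^{-1}\varphi_0(\cdot,a^2z)\Big).\tag{17}$$

This holds for $z>0$, and hence for all $z$, since both sides are entire in $z$.

Differentiating in $a$, we find $\varphi(x,z)^2=x^{1+2\nu}g(x,z)$ on $(0,r)$, where $g$ is meromorphic in $|x|<r_1$ and $g(0,z)=1$. The differential equation then gives, almost everywhere,

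$$V=\frac{(\nu+\frac12)\,g'}{x\,g}+\Big(\frac{g'}{2g}\Big)'+\Big(\frac{g'}{2g}\Big)^2-z .$$

The right side is independent of $z$, by the identity theorem. It extends $V$ meromorphically to $|x|<r_1$, with at most a simple pole at $0$ and at most double poles elsewhere.

*Step 3: trivial monodromy.* Let $x_0\ne0$ be a pole. For every $z$, the solution $\varphi=x^{\nu+1/2}\sqrt g$ is locally $(x-x_0)^{j/2}$ times a holomorphic function without zeros, where $j=j(z)\in\mathbb Z$. So the Frobenius exponents at $x_0$ are $\frac12\pm\nu'$, with $2\nu'$ a nonnegative integer.

We claim that $j/2\ne\frac12+\nu'$ when $\kappa=k/x_0$ and $k>0$ is large. Choose $x_1,x_2$ close to $x_0$ such that the segments $(0,x_i]$ contain no poles and

$$0<\operatorname{Re}(x_1/x_0)<\operatorname{Re}(x_2/x_0)<1 .$$

Lemma II.1(a) on these segments gives

$$\log|\varphi(x_i)|=k\operatorname{Re}(x_i/x_0)+O(\log k).$$

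Let $v$ be the normalized solution with exponent $\frac12+\nu'$ at $x_0$. The same lemma, in the variable $x_0-x$ and with index $\nu'$, gives

$$\log|v(x_i)|=k\operatorname{Re}(1-x_i/x_0)+O(\log k).$$

Thus $|\varphi(x_2)/\varphi(x_1)|\to\infty$ while $|v(x_2)/v(x_1)|\to0$. So $\varphi$ is not a multiple of $v$, which proves the claim.

It follows that $\nu'>0$ and that, for infinitely many $z$, there is a solution with exponent $\frac12-\nu'$ and no logarithm. Write

$$U=\frac{\nu'^2-1/4}{(x-x_0)^2}+\sum_{i\ge-1}u_i(x-x_0)^i .$$

The Frobenius recursion for that exponent is

$$n(n-2\nu')\,c_n=z\,c_{n-2}+\sum_{i\ge-1}u_i\,c_{n-2-i},\qquad c_0=1,\quad c_n=0\ \ (n<0).$$

Its right side at $n=2\nu'$ is a polynomial in $z$ with infinitely many zeros, so it vanishes identically.

For $n<2\nu'$, the coefficient $c_n$ has degree at most $\lfloor n/2\rfloor$ in $z$, with equality when $n$ is even. If $2\nu'$ were even, the polynomial above would therefore have degree exactly $\nu'$, which is impossible. Hence $2\nu'$ is odd. Both exponents are then integers and no logarithm occurs, for any $z$. All solutions are meromorphic at $x_0$. □

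### IV.3 The exact remainder

We can now state the main result.

**Theorem IV.4.** *Let $0\le\nu<1$, and let $V$ satisfy the hypotheses of Section II.1.*

*(i) Suppose that $R>0$. There is a real series $\hat m$, determined by $\nu$ and the germ of $V$ at $0$, and for each $\theta\in\mathbb R$ a primitive $\ell$, such that $(E_r)$ holds for every $0<r<R$. It holds uniformly in each sector $|\arg z|\le\pi-\varepsilon$.*

*(ii) Conversely, let $0<r\le b$ be finite. Suppose that $(E_r)$ holds for real $\kappa\ge\kappa_0$, for one $\theta\in\mathbb R$, some real series $\hat m$ and some primitive $\ell$. Then $R\ge r$.*

*(iii) Suppose that $b=\infty$, $R>0$, and $V$ is real analytic on $(0,\infty)$. Then, for every $\eta\ne0$,*

$$\limsup_{n\to\infty}\Big(\frac{|p_n(\eta)|}{n!}\Big)^{1/n}=\limsup_{n\to\infty}\Big(\frac{|m_n|}{n!}\Big)^{1/n}=\frac1{2R}.$$

**Proof.** Put $D(\kappa)=(\theta+M(\kappa^2))/c$. By (6), $\kappa D'/D=2zT^\theta$, and $\kappa^{1-2\nu}D'=Q$.

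(i) For real $\kappa$, combine Proposition IV.1 with Lemma III.2(b). The functions $Q$ and $h=\kappa^{-2\nu}(D-\ell)$ are holomorphic and polynomially bounded in a half-plane. By Lemma III.1(b), their expansions hold in each closed subsector with errors $O(e^{-\rho\operatorname{Re}\kappa})$. So does (10), and (9) then gives $(E_r)$ in the sector.

(ii) The function $D$ has no zeros for large $\kappa$ because $A^\theta$ is bounded below, and $Q\to1$ by Lemma II.2. Apply Lemma III.2(c), and then Proposition IV.3 with $r_1=r$.

(iii) The two upper limits agree by Lemma III.2(a). They are at most $1/(2R)$ by Proposition IV.1. Suppose that $\hat m\in\mathcal G_{r_1}$. Lemma III.2(b) and Proposition IV.3, with $r$ small, show that $V$ agrees near $0$ with a function admissible in $|x|<r_1$. By real analyticity they agree on all of $(0,r_1)$. Hence $r_1\le R$. □

To recover (1), let $0<\nu<1$ and let $V$ be analytic at $0$. Then $m_1=0$ by Lemma II.2, so

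$$\eta(\kappa)=\frac{2\nu}{1+\vartheta\,\kappa^{-2\nu}},\tag{18}$$

where $\vartheta$ is an affine function of $\theta$. Expanding each $p_n(\eta)$ in powers of $\vartheta\kappa^{-2\nu}$ produces the exponents of (1). The terms with $k=0$ have coefficients $a_{0,n}=\frac12p_n(2\nu)$. When $\nu=0$, or when $\nu=1/2$ and $m_1\neq0$, logarithms enter through $\ell$ alone.

## V. Entire Potentials and the Heat Kernel

**Theorem V.1.** *Let $b=\infty$, let $V$ be entire, and let $0\le s<1$. Then $|m_n|\le C^n(n!)^s$ for some $C$ and all $n\ge1$ if and only if $V$ is a polynomial of degree at most $2s/(1-s)$.*

**Proof.** *Sufficiency.* Let $V$ have degree at most $d$, where $d\ge0$. We repeat the proof of Proposition IV.1 with $\delta=1/10$, an arbitrary $L\ge1$, and $\kappa_0=C_1L^{d/2}$. All constants below are independent of $L$. Given $\varepsilon>0$, we take $C_1$ so large that $|V|\le\varepsilon|\kappa|^2$ for $|x|\le L$ and $|\kappa|\ge\kappa_0/2$.

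On a ray with $|\arg\kappa x|\le3\delta$ we have

$$q'(x)=\varphi_0(x)^{-2}\int_0^xV\varphi_0^2\,q\,dt,\qquad \Big|\frac{\varphi_0(t)}{\varphi_0(x)}\Big|\le Ce^{-|\kappa||x-t|/2}.$$

As long as $|q'/q|\le|\kappa|/10$ on $(0,x)$, these relations give $|q'(x)/q(x)|\le C\varepsilon|\kappa|$. For small $\varepsilon$, continuity shows that the bound persists up to $|x|=L$. Thus $|q|^{\pm1}\le e^{|\kappa x|/10}$.

Formula (8) now gives $Q_{y_j}=O(1)$, and (11) shows that the jumps are $O(|\kappa|^Ce^{-L|\kappa|})$. From $m_n=\int\zeta^{n-1}d\omega$ we obtain

$$|m_n|\le C^n\big(L^{nd/2}+(n/L)^n\big).$$

The choice $L=n^{2/(d+2)}$ gives $|m_n|\le C^n(n!)^{d/(d+2)}$. Finally, $d/(d+2)\le s$ is equivalent to $d\le2s/(1-s)$.

*Necessity.* Here $m_1=0$ and $|h_n|\le(Cn^s)^n$. On $L^2(-1,1)$, let $Ju(t)=\int_{-1}^tu$ and $\mathcal Ru(t)=u(-t)$. Then

$$H_a=\sum_{n\ge2}h_na^nJ^n\mathcal R .$$

Since $J^2$ is of trace class, $\tau(a)=\det(1+X_a)$ is entire. We first bound its growth.

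Let $\Pi_k$ project onto the orthogonal complement of the polynomials of degree less than $k$. It commutes with $\mathcal R$. The Legendre polynomials satisfy $JP_j=(P_{j+1}-P_{j-1})/(2j+1)$ for $j\ge1$. So $J$ maps the range of $\Pi_k$ into that of $\Pi_{k-1}$, with norm at most $C/k$. Use this for $n\le k/2$, and $\|J^n\|\le2^n/n!$ otherwise. We get

$$\|H_a\Pi_k\|\le\sum_{n\ge2}\Big(\frac{C|a|\,n^s}{\max(n,k)}\Big)^n .$$

This bounds the $(k+1)$-st singular value of $H_a$.

Let $|a|\ge1$. For every $k$ the sum is at most $\exp(C|a|^{1/(1-s)})$. For $k\ge C_2|a|^{1/(1-s)}$ with $C_2$ large, each bracket is at most $\min(\frac12,C|a|n/k)$, so the sum is at most $C|a|^2/k^2$. A determinant $\det(1+X)$ is bounded by the product of one plus the singular values of $X$. Hence

$$\log|\tau(a)|\le C|a|^{2/(1-s)}.\tag{19}$$

We next prove Dyson's formula [19] in the present setting. Let $\tilde h$ be the Laplace transform of $\mathcal B\hat h$ times a smooth compactly supported cutoff equal to $1$ on $[0,2]$. Since $\mathcal B\hat h(0)=0$, we have $\tilde h=O(|\kappa|^{-2})$. So

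$$X(x,y)=-c\,\mathcal I\big[\varphi_0(x,\kappa^2)\varphi_0(y,\kappa^2)\,\kappa^{2\nu}\tilde h\big]$$

converges absolutely and is continuous on $[0,1]^2$. By (16), for $0<a\le1$ a dilation turns $X_a$ into the operator on $L^2(0,a)$ with this kernel.

For small $a$, write $(1+X)^{-1}=1-Y_a$ on $L^2(0,a)$. Then (17) reads $\int_0^a\varphi^2=(\varphi_0,(1-Y_a)\varphi_0)$. For a continuous symmetric kernel and a continuous $g$, the classical variation formulas [20] are

$$\frac{d}{da}\log\tau=Y_a(a,a),\qquad \frac d{da}\big(g,(1-Y_a)g\big)=\big[(1-Y_a)g\big](a)^2 .$$

The second gives $\varphi(a)^2=[(1-Y_a)\varphi_0](a)^2$. As $\kappa\to+\infty$, $\varphi_0$ concentrates at the endpoint $a$, so

$$q(a)=1-\frac{Y_a(a,a)}{\kappa}+o(1/\kappa).$$

On the other hand, $2\kappa\varphi_0\psi_0\to1$ boundedly, so (4) gives

$$q(a)=1+\frac1{2\kappa}\int_0^aV+o(1/\kappa).$$

Therefore $V=-2(\log\tau)''$ for small $a>0$.

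Since $V$ is entire, $\tau=e^{\Phi}$ with $\Phi$ entire and $\Phi''=-V/2$. By (19) and the Borel–Carathéodory inequality, $\Phi$ is a polynomial of degree at most $2/(1-s)$. So $V$ is a polynomial of degree at most $2s/(1-s)$. □

We return to the hypotheses of [4]: $0<\nu<1$, $b=\infty$, and $V$ analytic on $[0,\infty)$ and bounded below. Use (18) and collect equal exponents to write $zT^\theta\sim\sum_\alpha t_\alpha\kappa^{-\alpha}$. This expansion is uniform in sectors, so Laplace inversion gives

$$\operatorname{Tr}\big(e^{-tA^\theta}-e^{-tA^\infty}\big)\sim\sum_\alpha\frac{t_\alpha}{\Gamma(1+\alpha/2)}\,t^{\alpha/2}.\tag{20}$$

**Corollary V.2.** *The series (20) converges absolutely for small $t>0$ if and only if $|m_n|\le C^n(n!)^{1/2}$ for some $C$. This condition is independent of $\theta$. It requires $V$ to be meromorphic in $\mathbb C$ with trivial monodromy. If $V$ is entire, it holds if and only if $V$ is a polynomial of degree at most two.*

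**Proof.** By (2) and (18), we have the formal identity

$$2\sum_\alpha t_\alpha\kappa^{-\alpha}=2\nu+\kappa\,\partial_\kappa\log\big(1+\vartheta\kappa^{-2\nu}+2\nu\hat h\big).$$

Consider series with positive exponents in $\mathbb N_0+2\nu\mathbb N_0$, with the norms $\sum|f_\alpha|\,\varepsilon^\alpha/\Gamma(1+\alpha/2)$. These norms are submultiplicative, because $\Gamma(1+x)\Gamma(1+y)\le\Gamma(1+x+y)$ for $x,y\ge0$. A norm that is finite for one $\varepsilon$ tends to $0$ with $\varepsilon$.

So the class of series with a finite norm for some $\varepsilon$ is preserved by $f\mapsto\log(1+f)$, by $f\mapsto e^f-1$, and by $\kappa\partial_\kappa$ and its inverse. Thus (20) converges absolutely for small $t$ exactly when $\hat h$ belongs to this class. That is the stated bound on $m_n$. The remaining assertions follow from Theorems IV.4(iii) and V.1. □

## VI. Examples

In these examples $b=\infty$ and $0<\nu<1$.

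**Polynomial potentials.** For $V=x^2$, the case solved in [3], the Gevrey order is exactly $1/2$. The resolvent expansion diverges and the heat expansion converges. For $V=x^4$ the order is $2/3$, and both diverge.

**A rational potential.** The function $V=1/(1+x^2)$ has simple poles at $\pm i$, which produce logarithms in the solutions. So $R=1$, and $\limsup(|a_{0,n}|/n!)^{1/n}=1/2$.

**Poles that the expansion does not see.** Let $f=\sqrt x\,I_{\nu-1}(x)$ and

$$V=-2\big(\log(x^{1-\nu}I_{\nu-1}(x))\big)''.$$

This potential is analytic and bounded on $[0,\infty)$, with infinitely many poles on the imaginary axis. For $z\ne1$, the Darboux transformation $u\mapsto u'-(f'/f)u$ maps the solutions of the free equation of index $1-\nu$ onto those of $(A+z)u=0$. So the monodromy is trivial for $z\neq1$, and by continuity for all $z$. Hence $R=\infty$.

Applying the transformation to $\sqrt xK_{1-\nu}(\kappa x)$ gives $M=\frac c{2\nu}\kappa^{2\nu}(1-\kappa^{-2})$ up to a constant. The series $\hat m$ terminates. Thus $R$ cannot be replaced by the radius of convergence of $V$.

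**A smooth potential.** For $V=e^{-1/x}$ we have $R=0$. Although $V$ is smooth and flat at the origin, no estimate $(E_r)$ holds, for any $r>0$ or any extension $A^\theta$.

## VII. Conclusions and Problems of Interest

The inverse-square singularity fixes the exponents in (1). The size of the coefficients and of the remainders is fixed by the distance $R$ to the nearest obstruction to a meromorphic continuation of $V$ with trivial monodromy. This holds for every extension $A^\theta$ and throughout $0\le\nu<1$, the full range in which the operator is bounded below and has more than one extension.

Two questions are not settled here. One is the case $\nu^2<0$, where the extensions are not bounded below and our proof of (15) does not apply. The other is to decide which potentials with poles and $R=\infty$ satisfy the convergence condition of Corollary V.2.
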